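\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title[Quantum dots with negative mass]{The Faber-Krahn problem for quantum dot\\ Dirac operators with negative mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the first positive eigenvalue of the Dirac operator with mass $m<0$ and infinite mass boundary conditions among smooth simply connected planar domains of area $\pi$. The eigenvalue of the disk enters the mass gap at $m=-1$. We prove that the disk remains the unique minimizer for $m\geq-1-\delta$, with $\delta>0$ independent of the domain, and that for $m\leq-3$ it is not even a local minimizer among convex domains. As $m\to-\infty$, the infimum has exact order $1/|m|$, and this order is achieved by branching domains. The first two results extend to all quantum dot boundary conditions.
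\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The low energy states of a Dirac particle confined to a planar region depend strongly on the sign of its mass. For large positive mass they live in the interior, like Dirichlet eigenfunctions. For large negative mass they travel along the boundary, as the edge states of a topological insulator do. The two regimes favor opposite geometries.

For nonnegative mass, a Faber-Krahn inequality was conjectured in \cite{ABLO,DMS}. It was recently proved by Ammari and Qiu \cite{AQ} for infinite mass boundary conditions on simply connected domains. The present work deals with negative mass. We show that the inequality survives when the eigenvalue enters the mass gap, we give an explicit mass beyond which it fails, and we determine the size of the optimal eigenvalue for every negative mass up to a universal factor.

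\subsection{Quantum dot Dirac operators}

We identify $\R^2$ with $\C$, write $\dz=\frac12(\partial_1-i\partial_2)$ and $\db=\frac12(\partial_1+i\partial_2)$, and denote the unit disk by $\DD$. Throughout, $\Omega$ is a bounded simply connected domain with $C^\infty$ boundary and outer unit normal $\nu=\nu_1+i\nu_2$. For $m\in\R$ and $\theta\in(-\frac\pi2,\frac\pi2)$, the \textbf{quantum dot Dirac operator} is
\[
\D_\theta(m):=\begin{pmatrix}m&-2i\dz\\-2i\db&-m\end{pmatrix}
\quad\text{on}\quad
\Big\{\varphi\in H^1(\Omega)^2:\ \varphi_2=i\,\tfrac{1-\sin\theta}{\cos\theta}\,\nu\varphi_1\text{ on }\partial\Omega\Big\}.
\]
It is self-adjoint with discrete spectrum \cite{BFSV1}. The boundary condition is elliptic, so the eigenfunctions are smooth in $\overline\Omega$.

The value $\theta=0$ gives the \textbf{infinite mass} boundary condition, to which the others are reduced in Appendix \ref{app}. Writing $\varphi=(u,iv)^\intercal$, the equation $\D_0(m)\varphi=E\varphi$ becomes
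\begin{equation}\label{system}
\begin{cases}
2\dz v=Au,\quad -2\db u=Bv&\text{in }\Omega,\\
v=\nu u&\text{on }\partial\Omega,
\end{cases}
\qquad A:=E-m,\quad B:=E+m.
\end{equation}
The map $(u,v)\mapsto(\bar v,\bar u)$ changes $E$ into $-E$. Hence the first nonnegative eigenvalue of $\D_0(m)$ is
\begin{equation}\label{defE}
E_\Omega(m)=\min_{\varphi\neq0}\frac{\|\D_0(m)\varphi\|_{L^2}}{\|\varphi\|_{L^2}},
\end{equation}
and it is a $1$-Lipschitz function of $m$. Since $E_{s\Omega}(m/s)=E_\Omega(m)/s$ for $s>0$, we may normalize the area. We denote by $\OO$ the class of domains as above with $|\Omega|=\pi$.

\subsection{The shape optimization problem}

We ask for which masses
\begin{equation}\label{FK}
E_\Omega(m)>E_\DD(m)\quad\text{for every $\Omega\in\OO$ which is not a disk.}\tag{FK}
\end{equation}
By \cite[Theorem 1.1]{AQ}, \eqref{FK} holds for all $m\geq0$.

For negative mass, Duran, Mas, and Sanz-Perela \cite[Section 2.3]{DMS} suggested that the eigenvalue curves of a general domain and of the disk might remain ordered for all boundary parameters. They proved this at the point where the eigenvalue equals $|m|$, using an inequality of Carleman \cite{Carleman,Vukotic}. For $\theta=0$ that point is $m=-1$, where $E_\DD(-1)=1$. For $m<-1$ the eigenvalue of the disk lies in the mass gap $(-|m|,|m|)$. It then corresponds to the $\overline\partial$-Robin Laplacian of \cite{Duran} with a negative boundary parameter, which is not bounded from below.

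At the other end, the large mass limit of Moroianu, Ourmi\`eres-Bonafos, and Pankrashkin \cite{MOP} gives $E_\Omega(m)\to\pi/|\partial\Omega|$ as $m\to-\infty$ for each fixed $\Omega$. So \eqref{FK} must eventually fail. That limit is not uniform in $\Omega$, and it says neither when the failure occurs nor how small the eigenvalue can be at a given mass. Symmetry breaking has also been observed numerically by Gontier and Van Den Bosch \cite{GV}, in a related problem for Lorentz scalar potentials on $\R^2$.

There is a scalar precedent in Bareket's conjecture for the Robin Laplacian with negative parameter. Freitas and Krej\v ci\v r\'ik \cite{FKr} proved it in the plane for small parameters, uniformly in the domain, and disproved it for large ones by means of annuli. Their positive result uses test functions in a Rayleigh quotient. Here we need lower bounds for an eigenvalue of an indefinite operator, and the counterexamples turn out to include convex domains.

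\section{Main results}

\subsection{Optimality of the disk inside the gap}

\begin{theorem}\label{T1}
There exists $\delta>0$ such that \eqref{FK} holds for every $m\geq-1-\delta$.
\end{theorem}

For $-1<m<0$ we adapt the level set argument of \cite{AQ}. That argument cannot go past $m=-1$: the coefficient of the perimeter of the level sets changes sign there, so the isoperimetric inequality points the wrong way. For $m\leq-1$ we work instead with the conformal factor of $\Omega$ in $L^2(\DD)$. This topology requires no control on the boundary, and the isoperimetric inequality is replaced by Lemma \ref{radial}.

\subsection{Symmetry breaking}

\begin{theorem}\label{T2}
Assume that $m<-1$ and $E_\DD(m)<\frac23$, which is the case for all $m\leq-3$. Then there are strictly convex domains $\Omega\in\OO$, arbitrarily close to $\DD$ in the $C^\infty$ topology, such that $E_\Omega(m)<E_\DD(m)$.
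\end{theorem}

\subsection{Large negative mass}

\begin{theorem}\label{T3}
For every $m<0$ and every bounded simply connected smooth domain $\Omega$,
\begin{equation}\label{hyp}
E_\Omega(m)\big(E_\Omega(m)+|m|\big)\,|\Omega|\geq2\pi.
\end{equation}
Moreover, there is a universal constant $C$ such that
\begin{equation}\label{order}
\frac{2}{|m|+\sqrt2}\leq\inf_{\Omega\in\OO}E_\Omega(m)\leq\frac{C}{|m|}\qquad\text{for all }m\leq-1.
\end{equation}
\end{theorem}

At $m=0$, \eqref{hyp} becomes the bound of Benguria, Fournais, Stockmeyer, and Van Den Bosch \cite{BFSV2}, a counterpart of B\"ar's inequality \cite{Bar}. Since $E_\DD(m)>\frac12$, the disk misses the infimum by a factor of order $|m|$. The upper bound is obtained from neighborhoods of a binary tree, in which the width of a branch is proportional to the logarithm of the number of leaves it carries.

\subsection{General quantum dot boundary conditions}

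Let $\lambda_\Omega(\theta,m)$ be the smallest eigenvalue of $\D_\theta(m)$ in $(m\sin\theta,+\infty)$. For $m\geq0$ this is the first positive eigenvalue. For $m<0$ it is the branch discussed in \cite[Section 2.3]{DMS}.

\begin{corollary}\label{cor}
Let $m\in\R$, $\theta\in(-\frac\pi2,\frac\pi2)$, and let $\delta$ be as in Theorem \ref{T1}.
\begin{itemize}
\item[$(i)$] If $m^2-\lambda_\DD(\theta,m)^2\leq\delta$, then $\lambda_\Omega(\theta,m)>\lambda_\DD(\theta,m)$ for every $\Omega\in\OO$ which is not a disk.
\item[$(ii)$] If $m^2-\lambda_\DD(\theta,m)^2\geq9$, then $\lambda_\Omega(\theta,m)<\lambda_\DD(\theta,m)$ for some strictly convex $\Omega\in\OO$ arbitrarily close to $\DD$.
\end{itemize}
\end{corollary}

Thus the ordering suggested in \cite{DMS} holds along the whole curve when $m^2\leq\delta$, and is false when $m\leq-3$.

Our results do not locate the transition exactly. The constant $\delta$ is small and we do not compute it, so the range between Theorems \ref{T1} and \ref{T2} remains open. We also do not treat domains with holes, or the three-dimensional conjecture of \cite{AMSV}.

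\section{The quotient of the components}

\subsection{The problem on the unit disk}\label{sec:disk}

Let $F:\overline\DD\to\overline\Omega$ be a Riemann map, and set $g:=(F')^{1/2}$ and $w:=|F'|$. Since $\nu\circ F=zg/\bar g$ on $\partial\DD$, the substitution $U=g\,(u\circ F)$, $V=\bar g\,(v\circ F)$ turns \eqref{system} into
\begin{equation}\label{conf}
T\psi=w\operatorname{diag}(A,B)\,\psi,\qquad \psi=(U,V),\qquad T\psi:=(2\dz V,-2\db U).
\end{equation}
The domain of $T$ is $\{\psi\in H^1(\DD)^2:V=zU\text{ on }\partial\DD\}$. This operator is unitarily equivalent to $\D_0(0)$ on $\DD$, so it is self-adjoint and invertible.

Let $m<0<E$. The pair $(p(r),q(r)z/r)$, with $r=|z|$, solves the differential equations in \eqref{system} if
\begin{equation}\label{pq}
p'=-Bq,\qquad q'+q/r=Ap,\qquad p(0)=1,\quad q(0)=0.
\end{equation}
The quotient $t=q/p$ satisfies
\begin{equation}\label{ric}
t'+t/r=A+Bt^2=E(1+t^2)-m(1-t^2).
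\end{equation}
With $\kappa:=\sqrt{|AB|}$, it equals $\frac A\kappa\frac{J_1}{J_0}(\kappa r)$ if $B>0$, $\frac A2r$ if $B=0$, and $\frac A\kappa\frac{I_1}{I_0}(\kappa r)$ if $B<0$. In each case $t'>0$, and $t$ reaches the value $1$ at a finite radius $R(E,m)$. By comparison in \eqref{ric}, $R$ is strictly decreasing in $E$ and strictly increasing in $m$. It tends to $+\infty$ as $E\downarrow0$ and to $0$ as $E\uparrow+\infty$.

We define $e(m)$ by $R(e(m),m)=1$. This is an eigenvalue on $\DD$. It is continuous and strictly increasing in $m$, and $e(-1)=1$. Also $2e(m)-1=t'(1)>0$. We call $\psi_m$ the eigenfunction given by \eqref{pq}; for instance, $\psi_{-1}=(1,z)$.

\begin{lemma}\label{simple}
For $m\leq-1$ the eigenvalue $e(m)$ is simple. For $m<-1$ it equals $E_\DD(m)$.
\end{lemma}

\begin{proof}
Let $m<-1$ and $0\leq E\leq e(m)$, so that $A\geq-B>0$. By separation of variables, $E$ is an eigenvalue if and only if
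\[
\sqrt{A/|B|}\;I_{j+1}(\kappa)/I_j(\kappa)=1
\]
for some $j\in\mathbb Z$, and each such $j$ contributes one eigenfunction. For $j\leq-1$ the left-hand side exceeds $1$. For $j\geq0$ it is strictly decreasing in $j$, by Tur\'an's inequality $I_{j-1}I_{j+1}<I_j^2$. For $j=0$ it equals $t(1)\leq1$, with equality only if $E=e(m)$.

If $m=-1$ and $E=1$, then $u=\sum_{j\geq0} b_jz^j$ is holomorphic and $v-\sum_j b_jz^{j+1}/(j+1)$ is antiholomorphic. The boundary condition forces $(u,v)=b_0(1,z)$.
\end{proof}

\subsection{A map of positive degree}

The use of the quotient $v/\bar u$ and of its degree comes from \cite{AQ}, where $u$ is first shown to have no zeros. For $m<0$ that step can be avoided.

\begin{lemma}\label{degree}
Let $m<0$, and let $E\geq0$ be an eigenvalue of $\D_0(m)$. Then $E(E+|m|)|\Omega|\geq2\pi$. Moreover, there is a continuous map $\Phi:\overline\Omega\to\C\cup\{\infty\}$, smooth outside a finite set, such that $|\Phi|=1$ on $\partial\Omega$, the degree of $\Phi$ over $\DD$ is at least $1$, and
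\begin{equation}\label{dil}
2|\dz\Phi|\leq A+B|\Phi|^2\quad\text{in }\{|\Phi|<1\}.
\end{equation}
\end{lemma}

\begin{proof}
Take a nontrivial solution of \eqref{system}, and choose $F$ so that $\psi(0)\neq0$ in \eqref{conf}. Define
\[
\Psi(z):=\big(U(z),\overline V(z)\big)\ \text{ if }|z|\leq1,\qquad
\Psi(z):=z^{-1}\big(V(1/\bar z),\overline U(1/\bar z)\big)\ \text{ if }|z|\geq1.
\]
The two formulas agree on $\partial\DD$. Thus $\Psi$ is Lipschitz, and $|\db\Psi|\leq C|\Psi|$ by \eqref{conf}. By the similarity principle \cite[Theorem 2.2]{FHS}, $\Psi$ is locally the product of a continuous invertible matrix and a holomorphic vector. Hence $\Psi=P\widetilde\Psi$, where $P$ is a polynomial of some degree $n\geq0$ and $\widetilde\Psi$ is continuous and nowhere zero. Moreover, $z^{n+1}\widetilde\Psi$ has a nonzero limit at infinity.

It follows that $\Psi_2/\Psi_1$ extends to a continuous self-map of the Riemann sphere. For generic $\zeta\in\C$, the function $\widetilde\Psi_2-\zeta\widetilde\Psi_1$ has winding number $-n-1$ on large circles. So the complex conjugate of $\Psi_2/\Psi_1$ has degree $n+1$. This conjugate commutes with $z\mapsto1/\bar z$, and on $\DD$ it equals $\Phi_0\circ F$, where $\Phi_0:=v/\bar u$. Therefore the degrees $d_-$ and $d_+$ of $\Phi_0$ over $\DD$ and over the exterior of $\DD$ satisfy
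\[
d_-+d_+=n+1\geq1.
\]

From \eqref{system} we get $2\dz\Phi_0=(u/\bar u)(A+B|\Phi_0|^2)$, and note that $A\geq|B|$. If $d_-\geq1$, we take $\Phi=\Phi_0$. Otherwise $\Phi:=1/\Phi_0$ has positive degree over $\DD$, and $2|\dz\Phi|=|B+A|\Phi|^2|$. If $B\geq0$, this implies \eqref{dil}.

To exclude $B<0$ in the second case, observe that almost every $\zeta\in\DD$ has a preimage at which the Jacobian $|\dz\Phi|^2-|\db\Phi|^2$ is positive. The area formula then gives $|\Omega|\geq\int_\DD4(B+A|\zeta|^2)^{-2}$. This integral is infinite when $-A\leq B<0$, a contradiction.

Thus \eqref{dil} always holds. The same use of the area formula yields
\[
|\Omega|\geq\int_\DD\frac{4}{(A+B|\zeta|^2)^2}=\frac{4\pi}{A(A+B)}=\frac{2\pi}{E(E+|m|)}.
\]
In particular $E\neq0$, since otherwise the integral diverges.
\end{proof}

\subsection{Eigenvalues above the gap}

Next comes the level set comparison of \cite{AQ}, in the form we need.

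\begin{proposition}\label{above}
Let $m<0$ and $\Omega\in\OO$. If $|m|<E_\Omega(m)\leq e(m)$, then $\Omega$ is a disk.
\end{proposition}

\begin{proof}
Take $E=E_\Omega(m)$, so that $B>0$ and $R:=R(E,m)\geq1$. The function $t$ in \eqref{ric} is odd, and its Taylor coefficients of odd order are positive. Hence
\[
k(r):=1-\frac{t(r)}{rt'(r)}\in(0,1),\qquad k(r)=O(r^2).
\]
Let $\Phi$ be given by Lemma \ref{degree}. For $0<r<R$, let $\alpha(r)$ and $P(r)$ be the area and perimeter of $\Omega_r:=\{|\Phi|<t(r)\}$.

For almost every $r$, the boundary of $\Omega_r$ is smooth, and on it $2|\dz\Phi|\geq|\nabla|\Phi||+t\,\partial_s\arg\Phi$. Here $s$ is the arc length, with the positive orientation. Integrating, and using the degree together with \eqref{dil} and \eqref{ric}, we get
\[
\int_{\partial\Omega_r}|\nabla|\Phi||+2\pi t\leq(t'+t/r)P.
\]
The coarea formula and the inequality $1/x\geq2-x$ now give
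\begin{equation}\label{ode}
\alpha'\geq\int_{\partial\Omega_r}\frac{t'}{|\nabla|\Phi||}\geq2P-\frac1{t'}\int_{\partial\Omega_r}|\nabla|\Phi||\geq2\pi r+k\,(P-2\pi r).
\end{equation}
Set $y:=(\pi r^2-\alpha)_+$. By the isoperimetric inequality, $P\geq2\sqrt{\pi\alpha}\geq2\pi r-2y/r$. Since $\alpha$ is nondecreasing, we obtain $y(r)\leq\int_0^r2k(s)y(s)\,ds/s$. Gronwall's lemma gives $y=0$.

Thus $P\geq2\pi r$, and $\alpha-\pi r^2$ is nonnegative and nondecreasing. As $\alpha\leq\pi$, this forces $R=1$ and $\alpha=\pi r^2$. Then \eqref{ode} gives $P=2\pi r$ almost everywhere, so almost every $\Omega_r$ is a disk. The increasing union of these disks is a disk of area $\pi$ contained in $\Omega$, and hence equal to $\Omega$.
\end{proof}

\section{Conformal factors close to one}

In this section and the next, $\Omega\in\OO$, integrals are over $\DD$ unless indicated, and $\|\cdot\|_p$ is the norm of $L^p(\DD)$. We set $\eta:=w-1$. Since $\int w^2=\pi$,
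\begin{equation}\label{mean}
2\int\eta=-\|\eta\|_2^2.
\end{equation}
We say that $F$ is \emph{centered} if $\int zw^2=\int_\Omega F^{-1}=0$. Every $\Omega$ has a centered Riemann map, by the center of mass argument of Szeg\H o \cite{Szego}.

\subsection{Stability in Carleman's inequality}

The following lemma keeps track of the remainder in the power series proof of \cite{Carleman,Vukotic}.

\begin{lemma}\label{stab}
Let $F$ be centered and $0<\delta\leq1$. Assume that a nonzero holomorphic $u\in C^\infty(\overline\Omega)$ satisfies $\int_{\partial\Omega}|u|^2\leq A\int_\Omega|u|^2$ with $A\leq2+\delta$. Then $A\geq2$ and $\|\eta\|_2\leq C\sqrt\delta$, where $C$ is universal.
\end{lemma}

\begin{proof}
Write $h:=g\,(u\circ F)=\sum_ka_kz^k$, normalized by $\|a\|_{\ell^2}=1$. The hypothesis reads $\frac1\pi\int w|h|^2\geq2/A$.

Let $\Gamma=(c_{j+k})_{j,k\geq0}$ be the orthogonal projection of the matrix $aa^\intercal$ onto the Hankel matrices, in the Hilbert-Schmidt norm. Explicitly, $(n+1)c_n=\sum_ka_ka_{n-k}$. Then $h^2=\sum_n(n+1)c_nz^n$, and therefore
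\begin{equation}\label{hankel}
\frac1\pi\int|h|^4=\|\Gamma\|^2\leq1,\qquad \frac1\pi\int\bar z|h|^4=\sum_n(n+1)c_{n+1}\overline{c_n}=\langle S\Gamma,\Gamma\rangle,
\end{equation}
where $S$ is the backward shift. By the Cauchy-Schwarz inequality, $1-\delta/2\leq2/A\leq\|\Gamma\|\leq1$. Hence $A\geq2$, and
\[
\|aa^\intercal-\Gamma\|^2\leq\delta,\qquad\|w-|h|^2\|_2^2\leq\pi\delta.
\]
Because $S\Gamma$ is a symmetric matrix,
\[
2\big(\|Sa\|^2-|\langle Sa,a\rangle|^2\big)=\|(Sa)a^\intercal-a(Sa)^\intercal\|^2\leq4\delta.
\]
Because $F$ is centered,
\[
\langle Sa,a\rangle=\langle Saa^\intercal,aa^\intercal\rangle=\frac1\pi\int\bar z\big(|h|^4-w^2\big)+O(\sqrt\delta)=O(\sqrt\delta).
\]
So $\|Sa\|=O(\sqrt\delta)$ and $|a_0|^2=1-O(\delta)$. The inequality in \eqref{hankel}, applied to a multiple of $h-a_0$, gives $\|h-a_0\|_4\leq\pi^{1/4}\|Sa\|$. Thus $\||h|^2-1\|_2=O(\sqrt\delta)$, and the lemma follows.
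\end{proof}

\subsection{Radial averages}

The next estimate shows that every radial average of $\eta$ is of second order in $\|\eta\|_2$, although $\eta$ need not be small pointwise. This is where we use that $\Omega$ is flat.

\begin{lemma}\label{radial}
There is a universal constant $C$ such that, for every radial $\rho\in C(\overline\DD)$,
\[
\Big|\int\rho\,\eta\Big|\leq C\|\rho\|_\infty\|\eta\|_2^2.
\]
\end{lemma}

\begin{proof}
We first claim that every holomorphic $f=\sum_n b_nz^n$ in $\DD$ satisfies
\begin{equation}\label{local}
|b_1|\leq CI,\qquad I:=\big\||f|^2-1\big\|_2.
\end{equation}
Let $M(r)=\sum_n|b_n|^2r^{2n}$ be the mean of $|f|^2$ on $|z|=r$. There are $r_1\in(\frac12,\frac23)$ and $r_2\in(\frac34,1)$ with $|M(r_i)-1|\leq CI$. Subtracting these two estimates gives $\sum_{n\geq1}|b_n|^2r_2^{2n}\leq CI$. Consequently,
\[
|b_1|^2+\big||b_0|^2-1\big|+\int_{|z|<1/2}|f-b_0|^2\leq CI.
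\]
This proves \eqref{local} unless $I$ is small, in which case $|b_0|\geq\frac12$. In that case, multiply the identity
\[
|f|^2-1=|b_0|^2-1+2\re\big(\overline{b_0}(f-b_0)\big)+|f-b_0|^2
\]
by $\bar z$ and integrate over $|z|<\frac12$. We get $|b_0b_1|\leq CI$, and the claim follows.

Apply \eqref{local}, rescaled, to $g$ on the disk $D_z$ of center $z$ and radius $(1-|z|)/2$. This gives $(1-|z|)^2|g'(z)|^2\leq C|D_z|^{-1}\int_{D_z}\eta^2$. Since $\Delta w=4|g'|^2$, Fubini's theorem yields
\begin{equation}\label{lap}
\int(1-|z|)^2|\Delta w|\leq C\|\eta\|_2^2.
\end{equation}
By \eqref{mean}, we may assume that $\int\rho=0$. Then $\rho=\Delta\chi$ for a radial $\chi$ with $\chi(1)=\chi'(1)=0$ and $|\chi|\leq C\|\rho\|_\infty(1-|z|)^2$. Thus $\int\rho\eta=\int\chi\Delta w$, and \eqref{lap} finishes the proof.
\end{proof}

\subsection{Reduction to a scalar equation}

For $m\leq-1$, set
\[
Q_m:=\operatorname{diag}\big(e(m)-m,\,e(m)+m\big),\qquad\rho_m:=Q_m\psi_m\cdot\overline{\psi_m}.
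\]
The function $\rho_m$ is radial, and $\rho_m\to\rho_{-1}=2$ uniformly as $m\uparrow-1$. By Lemma \ref{simple}, the kernel of $T-Q_m$ is spanned by $\psi_m$. Let $\Pi_m$ be the orthogonal projection onto it, and let $G_m:=(T-Q_m+\Pi_m)^{-1}-\Pi_m$ be the reduced resolvent.

By interpolation, $|T|^{-1/2}$ maps $L^2$ into $H^{1/2}\subset L^4$. By duality, $T^{-1}$ maps $L^{4/3}$ into $L^4$. Now use the identity
\[
(T-Y)^{-1}=T^{-1}+T^{-1}YT^{-1}+T^{-1}Y(T-Y)^{-1}YT^{-1},\qquad Y=Q_m-\Pi_m.
\]
It shows that $G_m:L^{4/3}\to L^4$ is bounded and depends continuously on $m$ in norm.

\begin{lemma}\label{schur}
Let $m$ range in a compact subset of $(-\infty,-1]$, and let $\|\eta\|_2+|\varepsilon|$ be small enough. There is a real number $\FF(\eta,\varepsilon)$, continuous in $\varepsilon$, which vanishes if and only if $e(m)-\varepsilon$ is an eigenvalue of $\D_0(m)$ in $\Omega$. Uniformly in $m$ and $\Omega$,
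\begin{equation}\label{exp}
\FF(\eta,\varepsilon)=\int\rho_m\eta+H_m(\eta)-\varepsilon\|\psi_m\|_2^2+O\big(\|\eta\|_2^3+|\varepsilon|\|\eta\|_2+\varepsilon^2\big).
\end{equation}
Here $H_m(\eta):=\langle G_m(\eta Q_m\psi_m),\eta Q_m\psi_m\rangle$, and $|H_m(\eta)|\leq C\|\eta\|_{4/3}^2$.
\end{lemma}

\begin{proof}
For $E=e(m)-\varepsilon$, equation \eqref{conf} reads $(T-Q_m)\psi=W\psi$ with $W:=\eta Q_m-\varepsilon w$. This is equivalent to
\[
\psi=c\,\psi_m+G_mW\psi\ \text{ for some }c\in\C,\qquad\langle W\psi,\psi_m\rangle=0.
\]
Since $W$ is bounded, any $L^4$ solution of the first equation lies in the domain of $T$. By H\"older's inequality, $G_mW$ has norm at most $C\|W\|_2\leq\frac12$ on $L^4$. So a nontrivial solution exists exactly when
\[
\FF:=\sum_{k\geq0}\langle W(G_mW)^k\psi_m,\psi_m\rangle=0.
\]
Each term is real. The terms with $k\geq2$ add up to $O(\|W\|_2^3)$, and the first two give \eqref{exp}.
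\end{proof}

\begin{lemma}\label{hess}
If $F$ is centered and $\|\eta\|_2\leq1$, then $H_{-1}(\eta)\leq\frac12\|\eta\|_2^2+C\|\eta\|_2^3$.
\end{lemma}

\begin{proof}
Let $\eta_0$ be $\eta$ minus its mean. By \eqref{mean}, $H_{-1}(\eta)=H_{-1}(\eta_0)+O(\|\eta\|_2^3)$. The spinor $\eta_0Q_{-1}\psi_{-1}=(2\eta_0,0)$ is orthogonal to $\psi_{-1}$. Hence $(U,V):=G_{-1}(2\eta_0,0)$ satisfies
\[
\db U=0,\qquad\dz V=U+\eta_0,\qquad V=zU\text{ on }\partial\DD.
\]
Write $U=\sum_n b_nz^n$ and $\hat\eta_n:=\int\eta\bar z^n$. Integrating the second equation against $\bar z^n$ gives $\pi b_n=\pi b_n/(n+1)+\hat\eta_n$ for $n\geq1$. Thus
\[
H_{-1}(\eta_0)=2\int U\eta_0=\frac2\pi\sum_{n\geq1}\frac{n+1}{n}|\hat\eta_n|^2.
\]
Bessel's inequality for the functions $z^n$ and $\bar z^n$ gives $\frac2\pi\sum_{n\geq1}(n+1)|\hat\eta_n|^2\leq\|\eta\|_2^2$. So the terms with $n\geq2$ contribute at most $\frac12\|\eta\|_2^2$. Finally, $2\hat\eta_1=-\int\bar z\eta^2$ because $F$ is centered, so the term $n=1$ is $O(\|\eta\|_2^4)$.
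\end{proof}

\section{Optimality of the disk and symmetry breaking}

\begin{proof}[Proof of Theorem \ref{T1}]
The case $m\geq0$ is \cite[Theorem 1.1]{AQ}. Let $-1-\delta\leq m<0$, and assume that $\Omega\in\OO$ satisfies $E:=E_\Omega(m)\leq e(m)$. Since $E_\DD(m)\leq e(m)$, it suffices to show that $\Omega$ is a disk. By Proposition \ref{above}, we may assume that $E+m\leq0$.

By continuity there is $m_0\in[m,0]$ with $E_\Omega(m_0)+m_0=0$. The Lipschitz property gives $A_0:=E_\Omega(m_0)-m_0\leq A=E-m$. The corresponding solution of \eqref{system} has $u$ holomorphic. Moreover $u\not\equiv0$, since otherwise $v$ would be antiholomorphic with zero trace. Integrating $2\dz(\bar uv)=A_0|u|^2$, we find
\[
\int_{\partial\Omega}|u|^2=A_0\int_\Omega|u|^2\leq A\int_\Omega|u|^2.
\]
Choose $F$ centered. If $m>-1$, then $A\leq-2m<2$, which contradicts Lemma \ref{stab}. So $m\leq-1$ and $A\leq e(m)-m\leq2+\delta$. Lemma \ref{stab} then gives $\|\eta\|_2\leq C\sqrt\delta$ and $A\geq2$. In particular, $\varepsilon:=e(m)-E$ lies in $[0,\delta]$.

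Below, $o(1)$ denotes quantities that tend to $0$ with $\delta$, uniformly in $\Omega$ and $m$. By \eqref{mean} and Lemma \ref{radial} applied to $\rho_m-2$,
\[
\int\rho_m\eta=-(1+o(1))\|\eta\|_2^2.
\]
By Lemma \ref{hess} and the continuity of $G_m$ and $\psi_m$, we have $H_m(\eta)\leq(\frac12+o(1))\|\eta\|_2^2$. Therefore Lemma \ref{schur} yields
\[
0=\FF(\eta,\varepsilon)\leq-\big(\tfrac12+o(1)\big)\|\eta\|_2^2-\big(\|\psi_{-1}\|_2^2+o(1)\big)\varepsilon.
\]
If $\delta$ is a small enough universal constant, this forces $\eta=0$. Then $F'$ is constant and $\Omega$ is a disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{simple}, $E_\DD(m)=e(m)=:e$. Let $p,q$ be as in \eqref{pq} with $E=e$, so that $\rho_m=Ap^2+Bq^2$. A direct computation gives $(r^2\rho_m-rpq)'=r\rho_m$. Since $p(1)=q(1)$,
\[
\rho_m(1)=2e\,p(1)^2,\qquad\int\rho_m=2\pi(2e-1)p(1)^2.
\]
Hence
\[
b:=\pi\rho_m(1)-2\int\rho_m=2\pi(2-3e)\,p(1)^2>0.
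\]

For an integer $n\geq1$ and a small $\xi>0$, define $F$ by $F(0)=0$ and $F'=c\,(1+\xi z^n)^2$. We choose $c>0$ so that $\int|F'|^2=\pi$, which gives $c=1-\frac{2\xi^2}{n+1}+O(\xi^4)$. For fixed $n$, the map $F$ tends to the identity in $C^\infty(\overline\DD)$ as $\xi\to0$. So for small $\xi$ the domain $\Omega:=F(\DD)$ belongs to $\OO$ and is strictly convex. We have
\[
\int\rho_m\eta=(c-1)\int\rho_m+c\,\xi^2\int\rho_m|z|^{2n},\qquad\int\rho_m|z|^{2n}=\frac{\pi\rho_m(1)}{n+1}+O(n^{-2}),
\]
and $\|\eta\|_{4/3}\leq C\xi n^{-3/4}+C\xi^2$. Lemma \ref{schur} gives
\[
\liminf_{\xi\to0}\xi^{-2}\FF(\eta,0)\geq\frac{b}{n+1}-Cn^{-3/2}.
\]
Fix $n$ so that the right-hand side is positive, and fix a small $\varepsilon_0\in(0,e)$. By \eqref{exp}, $\FF(\eta,0)>0>\FF(\eta,\varepsilon_0)$ for all small $\xi$. Hence $\D_0(m)$ has an eigenvalue in $(e-\varepsilon_0,e)$, and $E_\Omega(m)<e$.

Since $e(m)$ is increasing, it remains to check that $e(-3)<\frac23$. For $m=-3$ and $E=\frac23$ we have $A=\frac{11}3$ and $\kappa^2=\frac{77}9$. The positive numbers $x_j:=\kappa I_j(\kappa)/I_{j+1}(\kappa)$ satisfy $x_j=2(j+1)+\kappa^2/x_{j+1}$. This gives, in turn, $x_3>8$, $x_2<7.07$, $x_1>5.2$, and $x_0<3.65$. So $t(1)=A/x_0>1$, that is, $R(\frac23,-3)<1$, as required.
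\end{proof}

\section{Large negative mass}

We now work at the mass $m=-2$ on large domains, and rescale at the end. We write $d(z):=\operatorname{dist}(z,\partial\Omega)$.

\subsection{An edge state with a branch point}

The first step bounds the eigenvalue by means of a phase which winds once around $\Omega$. The phase must vary slowly near the boundary, but it may vary exponentially faster inside.

\begin{proposition}\label{phase}
Assume that $0\in\Omega$ and $d(0)\geq3$. Let $\beta:\overline\Omega\setminus\DD\to\R/2\pi\mathbb Z$ be smooth, with winding number $1$ around the origin. If $\omega>0$ satisfies
\[
|\nabla\beta|\leq\omega e^{d}\ \text{ in }\Omega\setminus\DD,\qquad 1\leq\omega e^d\ \text{ in }2\DD,
\]
then $E_\Omega(-2)\leq2\omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: a two-valued zero mode.} On $\partial\Omega$, the function $\nu|z|/z$ has winding number $0$, so it equals $e^{2i\alpha}$ with $\alpha$ real and smooth. The real-linear operator
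\[
\db:\big\{y\in W^{1,4}(\Omega):\ e^{i\alpha}y\text{ is real on }\partial\Omega\big\}\to L^4(\Omega)
\]
is Fredholm of index $1$; see \cite{Vekua}. The index is stable under compact perturbations. Hence this space contains a nonzero solution of $\db y=(z/|z|)\bar y$, which is H\"older continuous. The function $u:=z^{-1/2}y$ changes sign around the origin, and it satisfies
\begin{equation}\label{zero}
\db u=\bar u\ \text{ in }\Omega\setminus\{0\},\qquad\bar u=\nu u\ \text{ on }\partial\Omega.
\end{equation}

\emph{Step 2: decay away from the boundary.} The function $f:=u^2=y^2/z$ is single-valued and integrable. It satisfies $2\db f=4|f|$ away from $0$, and $f\nu=|f|$ on $\partial\Omega$. For every real Lipschitz function $\zeta$, the divergence theorem gives
\begin{equation}\label{flux}
\int_{\partial\Omega}\zeta|f|=4\int_\Omega\zeta|f|+2\int_\Omega f\,\db\zeta+2\pi\zeta(0)y(0)^2.
\end{equation}
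Taking $\zeta=1$ shows that $y(0)^2$ is real.

To see that $y(0)^2\geq0$, we use a primitive of $u^2$, a device familiar from the Ising model \cite{Smirnov}. The form $\re(f\,dz)$ is closed in $\Omega\setminus\{0\}$ and vanishes along $\partial\Omega$. So it equals $ds$ for a function $s$ that vanishes on $\partial\Omega$, and
\[
\Delta s=4|\nabla s|,\qquad s=y(0)^2\log|z|+O(1),\qquad\partial_\nu s=|f|\geq0\ \text{ on }\partial\Omega.
\]
The first equation can be read as a linear one with bounded drift. If $y(0)^2<0$, the maximum principle gives $s>0$, and Hopf's lemma gives $\partial_\nu s<0$. This is a contradiction.

We now argue as in Agmon's estimates, using $2|\db\zeta|=|\nabla\zeta|$. Taking first $\zeta=e^{2d}$ and then $\zeta=(1-d)_+$ in \eqref{flux}, we obtain
\begin{equation}\label{agmon}
2\int_\Omega e^{2d}|f|\leq\int_{\partial\Omega}|f|\leq5\int_{\{d<1\}}|f|.
\end{equation}

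\emph{Step 3: the test spinor.} Let $\chi:=\min\{(|z|-1)_+,1\}$ and $\gamma:=\chi e^{i\beta/2}$. Then $|\nabla\gamma|^2\leq\frac54\omega^2e^{2d}$, and $|\gamma|=1$ in $\{d<1\}$. Both $\gamma$ and $u$ change sign around the origin, so $\varphi:=(\gamma u,i\gamma\bar u)^\intercal$ is single-valued. By \eqref{zero}, it belongs to the domain of $\D_0(-2)$, and
\[
\D_0(-2)\varphi=\big(2\bar u\,\dz\gamma,\,-2iu\,\db\gamma\big)^\intercal.
\]
From \eqref{defE} and \eqref{agmon} we conclude that
\[
E_\Omega(-2)^2\leq\frac{\int_\Omega|\nabla\gamma|^2|f|}{\int_\Omega|\gamma|^2|f|}\leq\frac{25}{8}\,\omega^2.\qedhere
\]
\end{proof}

\subsection{Branching domains}

\begin{proposition}\label{tree}
There are universal constants $C$ and $a_0$ with the following property. For every $a\geq a_0$ there is a bounded simply connected smooth domain $\Omega$ with $|\Omega|=a$ and $E_\Omega(-2)\leq C/a$.
\end{proposition}

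\begin{proof}
\emph{Step 1: the tree.} Fix $n\geq1$ and set $\ell_j:=100\cdot3^{j/2}$. Start from the origin. For $j=n,n-1,\dots,0$, attach to each endpoint $x$ produced at the previous stage the two segments $[x,x\pm i^j\ell_j]$, which we call edges of height $j$. The tree has $N:=2^{n+1}$ leaves. There are $2^{-j}N$ edges of height $j$, and each of them leads to $2^j$ leaves.

The descendants of an edge of height $j$ are displaced from its far end, along the direction $i^j$, by at most $\ell_{j-2}+\ell_{j-4}+\dots<\ell_j/2$. We claim that two disjoint edges $\mathsf e,\mathsf e'$, of heights $j\geq j'$, are at distance greater than $\ell_j/4$. There are three cases:
\begin{itemize}
\item If $\mathsf e'$ descends from a child of $\mathsf e$, the distance exceeds $\ell_{j-1}/2$.
\item If $\mathsf e'$ descends from the sibling of $\mathsf e$, it exceeds $\ell_j/2$.
\item Otherwise $\mathsf e$ and $\mathsf e'$ descend from two siblings of some height $k>j$, and it exceeds $\ell_k$.
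\end{itemize}

\emph{Step 2: the domain.} Replace each edge of height $j\geq1$ by its closed $(j+3)$-neighborhood, and call the union $K$. Since $2(j+3)<\ell_j/4$, a family of these convex sets has a common point if and only if the corresponding edges do. By the nerve theorem, $K$ is contractible. Also,
\[
|K|\leq N\sum_{j\geq1}2^{-j}\big(2(j+3)\ell_j+\pi(j+3)^2\big)=:C_0N,
\]
and the series converges because $\sqrt3<2$.

The closed unit disks centered at the leaves are disjoint from $K$ and from each other. By enlarging $K$ slightly and rounding its corners, we get a simply connected smooth domain $\Omega\supset K$ whose closure misses these disks. Its area can be given any value larger than $|K|$, by pushing out a finger that avoids the disks and then widening it far from the tree.

Given $a\geq a_0:=5C_0$, choose $n$ so that $C_0N<a\leq2C_0N$, and take such an $\Omega$ with $|\Omega|=a$.

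\emph{Step 3: the phase.} Let $\varrho\in C_c^\infty(\DD)$ be a fixed function with integral $1$. For each edge $\mathsf e$, let $j(\mathsf e)$ be its height and $\tau_{\mathsf e}$ its unit tangent pointing away from the root. Define
\[
J:=\frac{2\pi}{N}\sum_{\mathsf e}2^{j(\mathsf e)}\,\varrho*\big(\tau_{\mathsf e}\,\mathcal H^1|_{\mathsf e}\big).
\]
The fluxes balance at every intermediate vertex, so
\[
\operatorname{div}J=2\pi\varrho-\frac{2\pi}N\sum_{\text{leaves }x}\varrho(\cdot-x).
\]
In $\overline\Omega$ this equals $2\pi\varrho$. Hence $(-J_2,J_1)$ is the gradient of a smooth map $\beta:\overline\Omega\setminus\DD\to\R/2\pi\mathbb Z$ with winding number $1$.

Any point of $\Omega$ is within distance $1$ of at most three edges. If one of them has height $j$, then $d\geq j$ at that point, and so $2^j\leq e^d$. Therefore $|\nabla\beta|\leq Ce^d/N$. Finally, $d(0)\geq n+3$, so in $2\DD$ we have $d\geq n+1$ and $e^d\geq N$. Proposition \ref{phase} applies with $\omega=C/N$, and $N\geq a/(2C_0)$.
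\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Inequality \eqref{hyp} is contained in Lemma \ref{degree}. For $|\Omega|=\pi$ it gives
\[
E_\Omega(m)\geq\frac{4}{|m|+\sqrt{m^2+8}}\geq\frac2{|m|+\sqrt2}.
\]
For the upper bound, let $a:=\pi m^2/4$. If $a\geq a_0$, take $\Omega$ from Proposition \ref{tree}. Then $\Omega':=\frac2{|m|}\Omega$ belongs to $\OO$, and
\[
E_{\Omega'}(m)=\frac{|m|}2E_\Omega(-2)\leq\frac{2C}{\pi|m|}.
\]
If $a<a_0$, then $|m|$ is bounded by a universal constant, and it is enough to use $E_\DD(m)\leq e(m)\leq1$.
\end{proof}

\appendix

\section{Reduction to infinite mass boundary conditions}\label{app}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\vartheta:=(1-\sin\theta)/\cos\theta$, and write $\varphi=(u,i\vartheta v)^\intercal$ and $\lambda=m\sin\theta+x\cos\theta$. The equation $\D_\theta(m)\varphi=\lambda\varphi$ becomes the system in \eqref{system} with $A=(\lambda-m)/\vartheta$ and $B=(\lambda+m)\vartheta$. These coefficients satisfy
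\[
\frac{A+B}2=x,\qquad\frac{B-A}2=m\cos\theta-x\sin\theta,\qquad AB=\lambda^2-m^2.
\]
So $\lambda$ is an eigenvalue of $\D_\theta(m)$ if and only if $x$ is an eigenvalue of $\D_0(m\cos\theta-x\sin\theta)$.

The function $E_\Omega$ is positive: for negative masses this follows from Lemma \ref{degree}, and $E_\Omega(m')>m'$ for $m'\geq0$ by \cite[Lemma 3.1]{DMS}. It is also $1$-Lipschitz. Hence
\[
x\mapsto x-E_\Omega(m\cos\theta-x\sin\theta)
\]
is strictly increasing and has a unique zero $x_\Omega>0$. It follows that $\lambda_\Omega(\theta,m)=m\sin\theta+x_\Omega\cos\theta$.

Set $m':=m\cos\theta-x_\DD\sin\theta$, which does not depend on $\Omega$. Then $\lambda_\Omega(\theta,m)-\lambda_\DD(\theta,m)$ has the sign of $E_\Omega(m')-E_\DD(m')$, and
\[
m^2-\lambda_\DD(\theta,m)^2=(m')^2-E_\DD(m')^2.
\]
In case $(i)$, either $m'\geq-1$, or $E_\DD(m')<1$ and $(m')^2<1+\delta$. In both situations $m'\geq-1-\delta$, and Theorem \ref{T1} applies. In case $(ii)$, $m'$ must be negative, so $m'\leq-3$ and Theorem \ref{T2} applies.
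\end{proof}

\begin{thebibliography}{99}

\bibitem{AQ} H. Ammari and J. Qiu, \emph{On the Dirac Faber-Krahn conjecture}, arXiv:2610.08665.

\bibitem{ABLO} P. R. S. Antunes, R. D. Benguria, V. Lotoreichik, and T. Ourmi\`eres-Bonafos, \emph{A variational formulation for Dirac operators in bounded domains. Applications to spectral geometric inequalities}, Comm. Math. Phys. 386 (2021), 781--818.

\bibitem{AMSV} N. Arrizabalaga, A. Mas, T. Sanz-Perela, and L. Vega, \emph{Eigenvalue curves for generalized MIT bag models}, Comm. Math. Phys. 397 (2023), 337--392.

\bibitem{Bar} C. B\"ar, \emph{Lower eigenvalue estimates for Dirac operators}, Math. Ann. 293 (1992), 39--46.

\bibitem{BFSV1} R. D. Benguria, S. Fournais, E. Stockmeyer, and H. Van Den Bosch, \emph{Self-adjointness of two-dimensional Dirac operators on domains}, Ann. Henri Poincar\'e 18 (2017), 1371--1383.

\bibitem{BFSV2} R. D. Benguria, S. Fournais, E. Stockmeyer, and H. Van Den Bosch, \emph{Spectral gaps of Dirac operators describing graphene quantum dots}, Math. Phys. Anal. Geom. 20 (2017), 11.

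\bibitem{Carleman} T. Carleman, \emph{Zur Theorie der Minimalfl\"achen}, Math. Z. 9 (1921), 154--160.

\bibitem{Duran} J. Duran, \emph{The $\overline\partial$-Robin Laplacian}, arXiv:2507.16895.

\bibitem{DMS} J. Duran, A. Mas, and T. Sanz-Perela, \emph{A connection between quantum dot Dirac operators and $\overline\partial$-Robin Laplacians in the context of shape optimization problems}, arXiv:2507.18698.

\bibitem{FHS} A. Floer, H. Hofer, and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

\bibitem{FKr} P. Freitas and D. Krej\v ci\v r\'ik, \emph{The first Robin eigenvalue with negative boundary parameter}, Adv. Math. 280 (2015), 322--339.

\bibitem{GV} D. Gontier and H. Van Den Bosch, \emph{The Keller problem for the lowest positive eigenvalue of Dirac operators with Lorentz scalar potentials}, arXiv:2610.36240.

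\bibitem{MOP} A. Moroianu, T. Ourmi\`eres-Bonafos, and K. Pankrashkin, \emph{Dirac operators on hypersurfaces as large mass limits}, Comm. Math. Phys. 374 (2020), 1963--2013.

\bibitem{Smirnov} S. Smirnov, \emph{Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model}, Ann. of Math. 172 (2010), 1435--1467.

\bibitem{Szego} G. Szeg\H o, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. 3 (1954), 343--356.

\bibitem{Vekua} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.

\bibitem{Vukotic} D. Vukoti\'c, \emph{The isoperimetric inequality and a theorem of Hardy and Littlewood}, Amer. Math. Monthly 110 (2003), 532--536.

\end{thebibliography}

\end{document}
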